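\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\acts}{\curvearrowright}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{Sparse Complements and Borel Complete Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ be Borel complete sections of the free part of the Bernoulli shift of a countable group $\Gamma$, and let $A_n\subseteq\Gamma$ be finite. Gao, Jackson, Krohne and Seward showed that if the $A_n$ exhaust $\Gamma$, then some point $x$ has $A_n\cdot x\cap S_n\neq\varnothing$ for infinitely many $n$. Bernshteyn and Frisch showed that $\sup_n|A_n|=\infty$ is enough. We obtain the conclusion from a weaker combinatorial hypothesis, which in free groups allows two-element sets. This hypothesis is necessary if the conclusion is to hold along a whole orbit, and sets of bounded size can achieve that exactly when $\Gamma$ has paradoxical towers.
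\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the geometry of Borel complete sections for actions of a countably infinite group $\Gamma$. A \emph{complete section} is a set which meets every orbit. Sequences of complete sections receding from every point are a basic tool in hyperfiniteness proofs, and one would like to know what limits the way they recede. Given a Borel action $\Gamma\acts X$, call a sequence $(A_n)_{n\in\N}$ of finite subsets of $\Gamma$ \emph{hitting} for $X$ if, for every sequence $(S_n)_{n\in\N}$ of Borel complete sections, the set
$$\{x\in X\,:\, A_n\cdot x\cap S_n\neq\varnothing \text{ for infinitely many } n\}$$
is nonempty. Call it \emph{orbit hitting} if this set always contains an orbit.

Gao, Jackson, Krohne and Seward \cite[Theorem 1.1]{GJKS} proved that if every finite subset of $\Gamma$ lies in some $A_n$, then $(A_n)$ is hitting for every continuous action on a compact Polish space, and consequently for the free part $F(2^\Gamma)$ of the Bernoulli shift. Conley and Marks \cite{CMa} studied a variant in which the distances allowed depend on the point. The strongest result for $F(2^\Gamma)$ that we know of is due to Bernshteyn and Frisch \cite[\S1.3]{BF}, who showed that $(A_n)$ is hitting whenever $\sup_n|A_n|=\infty$. The flows they construct show that such a sequence is in fact orbit hitting.

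Our main theorem replaces size by a covering condition. For $T\subseteq\Gamma$, a set $D$ is \emph{$T$-separated} if $tD\cap D=\varnothing$ for every nonidentity $t\in T$. A set $D\subseteq\Gamma$ is a \emph{complement} of $A\subseteq\Gamma$ if $AD=\Gamma$. We say that $(A_n)$ has \emph{sparse complements} if, for every finite $T\subseteq \Gamma$, infinitely many of the $A_n$ have a $T$-separated complement.

\begin{thm}\label{main1}
Every sequence of finite subsets of $\Gamma$ with sparse complements is hitting for $F(2^\Gamma)$.
\end{thm}

Sequences of unbounded size have sparse complements by the local lemma, so this contains the Bernshteyn--Frisch theorem, and our proof does not use their result. Sequences of bounded size with sparse complements exist precisely in the groups with \emph{paradoxical towers}, a class introduced by Gardella, Geffen, Kranz and Naryshkin \cite{GGKN} in the study of crossed products. It includes all acylindrically hyperbolic groups and $\mathrm{SL}_d(\Z)$ for $d\geq3$ \cite[Theorem C]{GGKN}.

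\begin{cor}\label{main2}
If $\Gamma$ has $k$-paradoxical towers, then some sequence of sets of size at most $k$ is hitting for $F(2^\Gamma)$. In the free group $\bF_2$ there is a hitting sequence of two-element sets.
\end{cor}

The next theorem places the hypothesis of Theorem~\ref{main1} between the two forms of the conclusion.

\begin{thm}\label{main3}
The following hold for the action $\Gamma\acts F(2^\Gamma)$.
\begin{enumerate}
\item Every orbit hitting sequence has sparse complements.
\item If $(A_n)$ has sparse complements and each $A_n$ is nonempty, then there is an orbit hitting sequence $(A_n')$ with $A_n\subseteq A_n'$ and $|A_n'|\leq 2|A_n|-1$.
\item For $\Gamma=\bF_2$ there is a sequence of two-element sets which has sparse complements but is not orbit hitting.
\end{enumerate}
\end{thm}

From this we determine the groups for which orbit hitting requires unbounded size. An action on a space $Y$ is \emph{$k$-filling} \cite{JR} if any $k$ nonempty open sets can be translated so as to cover $Y$.

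\begin{thm}\label{main4}
The following are equivalent.
\begin{enumerate}
\item $\Gamma$ has paradoxical towers.
\item Some sequence with $\sup_n|A_n|<\infty$ is orbit hitting for $F(2^\Gamma)$.
\item There is $k$ such that every Borel complete section of $F(2^\Gamma)$ has $k$ translates whose union contains an orbit.
\item For some $k$, $\Gamma$ has a free $k$-filling continuous action on a nonempty compact metrizable space.
\end{enumerate}
\end{thm}

Statement (3) is a uniform version of \cite[Theorem 1.2]{GJKS} and of its refinement in \cite[\S1.3]{BF}, where the number of translates depends on the section. The implication from (4) to (1) is contained in \cite[Proposition 4.6]{GGKN}; we have not found its converse in the literature. At the other extreme, the Bernshteyn--Frisch hypothesis is necessary for amenable groups, even for the single-point conclusion.

\begin{thm}\label{main5}
If $\Gamma$ has an infinite amenable normal subgroup, then $(A_n)$ is hitting for $F(2^\Gamma)$ if and only if $\sup_n|A_n|=\infty$.
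\end{thm}

We also identify all Borel actions which satisfy the conclusion of the original theorem of \cite{GJKS}. Up to a meager set, compactness is the only reason that it can hold.

\begin{thm}\label{main6}
Let $\Gamma\acts X$ be a Borel action, and suppose every finite subset of $\Gamma$ lies in some $A_n$. Then $(A_n)$ is hitting for $X$ if and only if an invariant dense $G_\delta$ subset of some minimal flow admits a Borel equivariant embedding into $X$.
\end{thm}

Our constructions use an idea of Bernshteyn and Frisch \cite{BF}. They obtain flows from continuous self-maps of a noncompact space, whose points witness finite asymptotic separation index in the sense of \cite{CJMST}. They build these maps with a continuous local lemma, which needs large sets. We instead patch together translates of a single complement. Two patches may come close to each other, and the main new step, in Section~\ref{sec:linked}, is a priority argument which resolves these collisions without enlarging $A_n$.

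Some questions remain. Sparse complements are not necessary for hitting (Remark~\ref{rem:notnec}), and we have no combinatorial characterization of hitting sequences that covers every group. In particular, we do not know whether a group without paradoxical towers can have a hitting sequence of bounded size. Nor do we know whether $k$-paradoxical towers yield an orbit hitting sequence of sets of size $k$, where our proof gives $2k-1$.

\section{Preliminaries}

Throughout, $\Gamma$ is a countably infinite group with identity $e$. We fix finite symmetric sets $e\in\Phi_0\subseteq\Phi_1\subseteq\cdots$ with union $\Gamma$.

\subsection{Borel actions and flows}
Borel actions are on standard Borel spaces, and $[x]$ is the orbit of $x$. A \emph{flow} is a nonempty compact metrizable space with a continuous action of $\Gamma$. It is \emph{minimal} if all orbits are dense. The set $F(2^\Gamma)$ consists of the points of the shift $2^\Gamma$ with trivial stabilizer. We use two known facts about free actions.

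\begin{fact}[Seward and Tucker-Drob {\cite[Theorem 1.1]{STD}}]\label{fact:std}
Every free Borel action of $\Gamma$ admits a Borel equivariant map into $F(2^\Gamma)$.
\end{fact}

\begin{fact}[\cite{KST}; see {\cite[\S3.1]{STD}}]\label{fact:kst}
In a free Borel action, for every finite $T\subseteq\Gamma$, every Borel set has a maximal $T$-separated subset which is Borel. Hence every Borel complete section contains a $T$-separated Borel complete section.
\end{fact}

\subsection{Separated complements and paradoxical towers}
If $D$ is a $T$-separated complement of $A$, then so is each right translate $Dg$. The next lemma is a standard use of the local lemma; compare \cite{Be}.

\begin{lemma}\label{lem:lll}
If $\sup_n|A_n|=\infty$, then $(A_n)$ has sparse complements.
\end{lemma}

\begin{proof}
Let $T\ni e$ be finite, and choose $m\geq1$ with $4(1-2^{-|T|})^m(m|T|)^2\leq1$. We show that any $A$ with $|A|\geq m|T|^2$ has a $T$-separated complement. Greedily choose $A'\subseteq A$ of size $m$ such that the sets $Ta^{-1}$, $a\in A'$, are pairwise disjoint. Let $R\subseteq\Gamma$ be uniformly random, and put $D=\{g: R\cap Tg=\{g\}\}$. This set is always $T$-separated. The event $g\notin A'D$ has probability $(1-2^{-|T|})^m$. It depends only on $R\cap T(A')^{-1}g$, so it shares variables with at most $(m|T|)^2$ events of the same form. By the Lov\'asz local lemma \cite[Chapter 5]{AS}, any finitely many of these events can be avoided. By compactness they can all be avoided.
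\end{proof}

\begin{defn}[\cite{GGKN}]
The group $\Gamma$ has \emph{$k$-paradoxical towers} if for every finite $E\subseteq\Gamma$ there are $B_1,\dots,B_k\subseteq\Gamma$ and $g_1,\dots,g_k\in\Gamma$ such that the sets $\gamma B_i$ ($\gamma\in E$, $1\leq i\leq k$) are pairwise disjoint and $\Gamma=\bigcup_i g_iB_i$. It has \emph{paradoxical towers} if this holds for some $k$.
\end{defn}

\begin{lemma}\label{lem:towers}
The following are equivalent: $\Gamma$ has $k$-paradoxical towers; for every finite $T$, some set of size at most $k$ has a $T$-separated complement; some sequence of sets of size at most $k$ has sparse complements.
\end{lemma}

\begin{proof}
The last two statements are equivalent, as one sees by taking $T=\Phi_n$. Given towers for $E=T\cup\{e\}$, the set $\bigcup_iB_i$ is a $T$-separated complement of $\{g_1,\dots,g_k\}$. Conversely, given $E$, choose $t_1,\dots,t_k$ with the sets $Et_i$ pairwise disjoint, and let $F$ be the union of these sets. If $D$ is an $F^{-1}F$-separated complement of $\{a_1,\dots,a_k\}$, then $B_i=t_iD$ and $g_i=a_it_i^{-1}$ are as required.
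\end{proof}

\section{Generic Points of Flows}

In this section we relate hitting sequences to covering properties of flows.

\begin{defn}
A flow $Y$ is \emph{$(A_n)$-minimal} if every nonempty open $U\subseteq Y$ satisfies $A_n\cdot U=Y$ for infinitely many $n$. It is \emph{weakly $(A_n)$-minimal} if every dense open subset of $Y$ contains a compact set $K$ with $A_n\cdot K=Y$ for infinitely many $n$.
\end{defn}

The first notion is essentially the $\mathcal F$-minimality of \cite{BF}. Part (b) of the next lemma is the category argument of \cite{GJKS}, and part (a) isolates what is needed for a single point.

\begin{lemma}\label{lem:baire}
Let $Y$ be a flow, $Y_0\subseteq Y$ an invariant dense $G_\delta$ set, and $\varphi\colon Y_0\to X$ a Borel equivariant map.
\begin{enumerate}
\item[(a)] If $Y$ is weakly $(A_n)$-minimal, then $(A_n)$ is hitting for $X$.
\item[(b)] If $Y$ is $(A_n)$-minimal, then $(A_n)$ is orbit hitting for $X$.
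\end{enumerate}
\end{lemma}

\begin{proof}
Let $S_n$ be Borel complete sections of $X$, and let $H$ be the set of $y\in Y_0$ such that $A_n\cdot\varphi(y)\cap S_n\neq\varnothing$ for infinitely many $n$. The translates of the Borel set $\varphi^{-1}(S_n)$ cover $Y_0$, so this set is comeager in some nonempty open $V_n\subseteq Y$. Put
$$C_N=Y\setminus\bigcup_{n\geq N}A_n^{-1}\cdot V_n.$$
These sets are closed and increasing, and $A_n\cdot C_N\neq Y$ for $n\geq N$. A point of $Y_0\setminus\bigcup_NC_N$ belongs to $H$ unless it lies in the meager set $\Gamma\cdot\bigcup_n(V_n\setminus\varphi^{-1}(S_n))$. Thus $H\cup\bigcup_NC_N$ is comeager.

For (a), suppose $H$ is empty. By the Baire category theorem, the union of the interiors of the $C_N$ is dense. Every compact subset of this union lies in a single $C_N$, contradicting weak $(A_n)$-minimality. For (b), each $C_N$ has empty interior, so $H$ is comeager and therefore contains an orbit.
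\end{proof}

\begin{thm}\label{thm:general}
For a Borel action $\Gamma\acts X$ and a sequence $(A_n)$ of finite sets, the following are equivalent.
\begin{enumerate}
\item $(A_n)$ is orbit hitting for $X$.
\item For every Borel complete section $B$, there is an orbit which is contained in $A_n\cdot B$ for infinitely many $n$.
\item An invariant dense $G_\delta$ subset of some $(A_n)$-minimal flow admits a Borel equivariant embedding into $X$.
\end{enumerate}
\end{thm}

\begin{proof}
Lemma~\ref{lem:baire} gives (3)$\Rightarrow$(1). For (1)$\Rightarrow$(2), suppose $B$ violates (2), and consider the Borel complete sections
$$S_n=(X\setminus A_n\cdot B)\cup\{x\,:\,[x]\subseteq A_n\cdot B\}.$$
If $x\in B$, then $A_n\cdot x\cap S_n=\varnothing$ for all large $n$. Every orbit contains such a point, so (1) fails.

Now assume (2). Give $X$ a zero-dimensional Polish topology with the same Borel sets for which the action is continuous (see \cite[\S13]{Ke}), and fix a topological embedding $\iota\colon X\to2^\N$. The map $x\mapsto(\iota(g\cdot x))_{g\in\Gamma}$ identifies $X$ with an invariant $G_\delta$ subset of the flow $(2^\N)^\Gamma$, where $(\gamma\cdot z)(g)=z(g\gamma)$. Enumerate the clopen subsets of this flow as $O_0,O_1,\dots$. Suppose that for every $x\in X$ there is $i$ such that $O_i$ meets $[x]$ and $[x]\subseteq A_n\cdot O_i$ for only finitely many $n$. The least such $i=i(x)$ is an invariant Borel function, and $B=\{x\in X:x\in O_{i(x)}\}$ violates (2). So some $x$ has no such $i$. Since the sets $A_n\cdot O_i$ are closed, the flow $Y=\overline{[x]}$ is $(A_n)$-minimal. The set $X\cap Y$ is an invariant dense $G_\delta$ subset of it.
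\end{proof}

\begin{proof}[Proof of Theorem~\ref{main6}]
Since $\Gamma$ is infinite, each finite set lies in infinitely many $A_n$. By compactness, a flow is therefore $(A_n)$-minimal if and only if it is minimal. It remains to show that hitting implies (2) of Theorem~\ref{thm:general}. If $B$ violates (2), then $F\cdot B$ contains no orbit for any finite $F$. Hence $S_n=X\setminus A_n\Phi_n\cdot B$ is a Borel complete section. For all large $n$, a given point $x$ lies in $\Phi_n\cdot B$, and then $A_n\cdot x\cap S_n=\varnothing$.
\end{proof}

\section{Planting Patterns}\label{sec:plant}

We now describe the space from which our flows are built. It is a variant of the space $\mathsf{Sep}(1)$ of \cite{BF}. Let $\cG_i$ be the graph on $\Gamma$ in which distinct $g,h$ are adjacent if $h\in\Phi_ig$. Its degree is $|\Phi_i|-1$, and right translations are automorphisms of it.

\begin{defn}
Let $\Omega$ be the set of sequences $\omega=(\omega_i)_{i\in\N}$, with $\omega_i=(c_i,s_i,\lambda_i)$, such that
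\begin{enumerate}
\item $c_i\colon\Gamma\to\{1,\dots,|\Phi_i|\}$ is a proper coloring of $\cG_i$;
\item $s_i\colon\Gamma\to\{0,1\}$ has only finite monochromatic components in $\cG_i$;
\item $\lambda_i\colon\Gamma\to\N$ is arbitrary.
\end{enumerate}
We give $\Omega$ the topology of pointwise convergence and the action $(\gamma\cdot\omega)_i(g)=\omega_i(g\gamma)$. An \emph{endomorphism} is a continuous equivariant map $\Omega\to\Omega$. Let $Z$ be the space of sequences $(c_i)_{i\in\N}$ satisfying (1), and let $\rho_0\colon\Omega\to Z$ be the projection.
\end{defn}

The space $\Omega$ is nonempty. We may color greedily for (1), and use the parity of the distance to a chosen vertex in each component for (2). Condition (2) survives any change of $s_i$ on a finite set. The space $Z$ is a zero-dimensional flow. It is free, because $c_i(\gamma)\neq c_i(e)$ for $\gamma\in\Phi_i\setminus\{e\}$.

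A \emph{pattern} $p$ consists of a number $h_p\in\N$, a finite set $W_p\ni e$, and a point $\omega^p\in\Omega$. The sets
$$[p]=\{\omega\,:\,\omega_i(w)=\omega^p_i(w)\text{ for all } i\leq h_p,\ w\in W_p\}$$
form a base for $\Omega$. A \emph{placed pattern} is a pair $(p,g)$ with $g\in\Gamma$. We call $g$ its \emph{site}, and say that $(p,g)$ \emph{occurs} in $\omega$ if $g\cdot\omega\in[p]$. Two placed patterns $(p,g)$ and $(p',g')$ are \emph{apart} if
$$\Phi_{\min(h_p,h_{p'})}W_p\,g\ \cap\ W_{p'}\,g'=\varnothing.$$
For a nonempty finite set $\cP$ of patterns, let $\Delta(\cP)$ be the union of the sets $W_{p'}^{-1}\Phi_{\min(h_p,h_{p'})}W_p$ over $p,p'\in\cP$. This is a finite symmetric set containing $e$. Patterns from $\cP$ placed at $g$ and $g'$ are apart whenever $g'\notin\Delta(\cP)g$. A \emph{plan} is a subset of $\cP\times\Gamma$ whose members are pairwise apart.

A rule $\omega\mapsto D(\omega)\subseteq\Gamma$ is \emph{local} if there is a clopen $B\subseteq\Omega$ with $D(\omega)=\{g:g\cdot\omega\in B\}$ for all $\omega$. A rule $\omega\mapsto q(\omega)\subseteq\cP\times\Gamma$ is local if $\omega\mapsto\{g:(p,g)\in q(\omega)\}$ is local for every $p\in\cP$. A rule obtained from finitely many local rules by a recipe of bounded range which commutes with right translations is again local.

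\begin{lemma}\label{lem:plant}
Let $\cP$ be a nonempty finite set of patterns.
\begin{enumerate}
\item[(a)] For every plan there is a point of $\Omega$ in which all of its members occur.
\item[(b)] If $q$ is a local rule whose values are plans, then there is an endomorphism $\pi$ such that, for all $\omega$, every member of $q(\omega)$ occurs in $\pi(\omega)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a plan $q$ and a point $\omega$, we define $\omega'_i=(c_i',s_i',\lambda_i')$ for each $i$. Call the sets $W_pg$, for $(p,g)\in q$ with $h_p\geq i$, \emph{islands}. They are pairwise disjoint, and no edge of $\cG_i$ joins two of them. On the island $W_pg$ put $\omega_i'(wg)=\omega^p_i(w)$.

Off the islands let $\lambda_i'=\lambda_i$. Extend $c_i'$ in $|\Phi_i|$ rounds: in round $r$, each uncolored vertex with $c_i$-color $r$ takes the least color not yet given to one of its neighbors. The result is a proper coloring with at most $|\Phi_i|$ colors. Finally, let $j$ be least such that $\Phi_j\supseteq\Phi_iW_pW_p^{-1}\Phi_i$ for all $p\in\cP$, and put $s_i'=s_j$ off the islands.

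Suppose $s_i'$ had an infinite monochromatic component. By K\"onig's lemma it would contain an infinite injective path. Infinitely many vertices of this path are off the islands. Two consecutive ones are either adjacent in $\cG_i$ or both adjacent to the same island, so they are adjacent in $\cG_j$. This gives an infinite monochromatic path for $s_j$, which is impossible. Hence $\omega'\in\Omega$, proving (a).

The construction commutes with right translations, and each value $\omega'_i(g)$ depends on only finitely many values of $\omega$ and finitely much of $q$. Applying it with $q=q(\omega)$ proves (b).
\end{proof}

\begin{cor}\label{cor:mixing}
If $U,V\subseteq\Omega$ are nonempty and open, then $U\cap\gamma^{-1}\cdot V\neq\varnothing$ for all but finitely many $\gamma$.
\end{cor}

\begin{proof}
If $[p]\subseteq U$, $[p']\subseteq V$ and $\gamma\notin\Delta(\{p,p'\})$, then $\{(p,e),(p',\gamma)\}$ is a plan.
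\end{proof}

There need not be a local rule which selects a separated complement of a given set. The next lemma shows that two separated sets are enough.

\begin{lemma}\label{lem:patch}
Let $T$ and $\Psi$ be finite symmetric sets containing $e$, and let $A$ be a finite set with a $T$-separated complement. Then there are $j\in\N$ and local rules $D_0,D_1$, independent of the coordinates $\lambda_i$, such that for all $\omega$ and $\varepsilon\in\{0,1\}$ the set $D_\varepsilon(\omega)$ is $T$-separated and
$$\Psi s_j^{-1}(\varepsilon)\subseteq AD_\varepsilon(\omega),\qquad D_\varepsilon(\omega)\subseteq A^{-1}\Psi s_j^{-1}(\varepsilon).$$
In particular, $A(D_0(\omega)\cup D_1(\omega))=\Gamma$.
\end{lemma}

\begin{proof}
Let $D$ be a $T$-separated complement of $A$, and choose $j$ with $\Phi_j\supseteq\Psi ATA^{-1}\Psi$. Call the monochromatic $\cG_j$-components of $s_j$ \emph{pieces}. The sequences $(c_i(g))_{i\in\N}$ are distinct for distinct $g$. Let $r(C)$ be the element of the piece $C$ whose sequence is lexicographically least, and put
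$$D_\varepsilon(\omega)=\bigcup\{Dr(C)\cap A^{-1}\Psi C\,:\, C\text{ is a piece of color }\varepsilon\}.$$
Each piece $C$ is finite, and both $C$ and $r(C)$ are determined by finitely many values of $\omega$. So these rules are local. The two inclusions follow from the definition and from $ADr(C)=\Gamma$. Suppose $d,td\in D_\varepsilon(\omega)$ with $t\in T$, and that they come from the pieces $C$ and $C'$. Then $C'$ meets $\Psi AtA^{-1}\Psi C\subseteq\Phi_jC$, so $C'=C$. Both points then lie in $Dr(C)$, and $t=e$.
\end{proof}

\section{Linked Sets and Hitting Sequences}\label{sec:linked}

In this section we prove Theorem~\ref{main1}. We would like to plant a pattern from a given open set $K$ at every point of $D_0\cup D_1$. When a point of $D_0$ is close to a point of $D_1$, a single pattern must serve both, and this leads to the following notion.

\begin{defn}
Subsets $U,V$ of a $\Gamma$-space are \emph{linked} if $U\cap\gamma\cdot V\neq\varnothing$ for every $\gamma\in\Gamma$.
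\end{defn}

This relation is symmetric, and it is preserved when either set is enlarged. The second conclusion of the next lemma is what will allow us to apply it repeatedly.

\begin{lemma}\label{lem:step}
Let $K\subseteq\Omega$ be an open set which is linked with itself. Let $\cE$ be a finite set of pairs $(U,V)$ of nonempty open subsets of $\Omega$, each with $V$ linked with $K$. Then there is a finite $T\subseteq\Gamma$ with the following property. For every finite $A$ with a $T$-separated complement, there is an endomorphism $\pi$ such that
\begin{enumerate}
\item[(i)] $\pi(\Omega)\subseteq A\cdot K$;
\item[(ii)] if $(U,V)\in\cE$, $\gamma\in\Gamma$ and $U\cap\gamma^{-1}\cdot V\neq\varnothing$, then $\pi(\Omega)$ meets $U\cap\gamma^{-1}\cdot V$.
\end{enumerate}
\end{lemma}

\begin{proof}
We choose patterns in three steps. First, for each set $O$ which is $K$ or a member of a pair in $\cE$, choose $p_O$ with $[p_O]\subseteq O$. Let $\cP_0$ be the set of these patterns, and let $\Delta_0=\Delta(\cP_0)$.

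Second, for each set $V$ which is $K$ or the second member of a pair in $\cE$, and each $\delta\in\Delta_0$, choose $p_{V,\delta}$ with $[p_{V,\delta}]\subseteq V\cap\delta\cdot K$. This is possible because $V$ is linked with $K$. Add these patterns to $\cP_0$ to form $\cP_1$, and let $\Delta_1=\Delta(\cP_1)$.

Third, for each $(U,V)\in\cE$ and $\gamma\in\Delta_1$ with $U\cap\gamma^{-1}\cdot V\neq\varnothing$, choose $p_{U,V,\gamma}$ with $[p_{U,V,\gamma}]\subseteq U\cap\gamma^{-1}\cdot V$. Add these to $\cP_1$ to form $\cP$, and let $\Delta=\Delta(\cP)$.

Fix $t\notin\Delta^2$ and put $T=(\Delta\cup\{t,t^{-1}\})^3$. A $T$-separated set meets each $\Delta g$ in at most one point. It also misses one of the disjoint sets $\Delta$ and $\Delta t$.

Given $A$, let $j,D_0,D_1$ come from Lemma~\ref{lem:patch} with $\Psi=\{e\}$. We write $D_\varepsilon$ for $D_\varepsilon(\omega)$. Say that $(p,g)$ \emph{serves} $d\in\Gamma$ if $dg^{-1}\cdot[p]\subseteq K$. In that case $d\cdot\omega'\in K$ whenever $(p,g)$ occurs in $\omega'$.

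We first define a default plan $q_0(\omega)$. Match $d_0\in D_0$ with $d_1\in D_1$ if $d_1=\delta d_0$ for some $\delta\in\Delta_0$, allowing $\delta=e$. Each point has at most one partner. For every matched pair put $(p_{K,\delta},d_1)$ into $q_0(\omega)$, and make it \emph{responsible} for $d_0$ and $d_1$. For every unmatched $d\in D_0\cup D_1$ put $(p_K,d)$ into $q_0(\omega)$, and make it responsible for $d$. Each member serves the points for which it is responsible.

To see that $q_0(\omega)$ is a plan, note that distinct members have distinct sites, and that members with sites in the same $D_\varepsilon$ are apart. The remaining case is that of an unmatched site $d\in D_0$ and a site $d_1\in D_1$. If $d_1$ is unmatched, then both patterns lie in $\cP_0$ and $d_1\notin\Delta_0d$, so they are apart. If $d_1$ is matched with $d_0$, then $d_0\in\Delta d_1$ and $d\neq d_0$. Hence $d\notin\Delta d_1$, and again they are apart.

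Next we allow $\lambda_0$ to amend this plan. Number the patterns in $\cP$ by $1,\dots,|\cP|$, and call $(p,g)$ a \emph{request} if $\lambda_0(g)$ is the number of $p$. A request is \emph{accepted} if it is apart from all other requests and, for each member of $q_0(\omega)$ from which it is not apart, it serves all points for which that member is responsible. Let $q(\omega)$ consist of the accepted requests together with those members of $q_0(\omega)$ which are apart from every accepted request. Then $q$ is a local rule, $q(\omega)$ is a plan, and every point of $D_0\cup D_1$ is served by a member of $q(\omega)$. Let $\pi$ be given by Lemma~\ref{lem:plant}(b).

For (i), write $e=ad$ with $a\in A$ and $d\in D_0\cup D_1$. Then $d\cdot\pi(\omega)\in K$, and so $\pi(\omega)\in a\cdot K$.

For (ii), fix $U,V,\gamma$. Choose $\omega$ such that $s_j$ vanishes on the finite set $A\Delta^2\{e,t,\gamma,\gamma t\}$. Then $D_1$ misses $\Delta^2\{e,t,\gamma,\gamma t\}$. Choose $y\in\{e,t\}$ with $\Delta y\cap D_0=\varnothing$, and let $z=\gamma y$. No member of $q_0(\omega)$ has its site in $\Delta y$. At most one has its site in $\Delta z$, and it has the form $(p_K,d)$ with $d\in D_0$ unmatched. We now redefine $\lambda_0$, which does not affect $D_0$, $D_1$ or $q_0(\omega)$.

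If $\gamma\in\Delta_1$, let $(p_{U,V,\gamma},y)$ be the only request. It is accepted.

If $\gamma\notin\Delta_1$, we make exactly two requests. One is $(p_U,y)$. The other is $(p_{V,\delta},z)$ if $z=\delta d$ for some $d\in D_0$ and $\delta\in\Delta_0$, and it is $(p_V,z)$ otherwise. The two requests are apart, since both patterns lie in $\cP_1$ and $z\notin\Delta_1y$. The first is apart from every member of $q_0(\omega)$. So is the second if it is $(p_V,z)$, because $p_V,p_K\in\cP_0$. If the second is $(p_{V,\delta},z)$, then it serves $d$ and is apart from every member other than $(p_K,d)$. Thus both requests are accepted.

In either case $\pi(y\cdot\omega)=y\cdot\pi(\omega)\in U\cap\gamma^{-1}\cdot V$.
\end{proof}

An application of the lemma may destroy the linking of other sets. We therefore apply it only to certain sets $K$. They must be few enough to be compatible with each other, and numerous enough that every dense open set contains one.

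\begin{thm}\label{thm:weak}
If $(A_n)$ has sparse complements, then there is a free weakly $(A_n)$-minimal flow.
\end{thm}

\begin{proof}
Let $O_0=Z,O_1,O_2,\dots$ enumerate the clopen subsets of $Z$. Let $K_0,K_1,\dots$ list the same sets, each infinitely often. We construct endomorphisms $\pi_l$, and put $\rho_{l+1}=\rho_l\circ\pi_l$ and $Y_l=\overline{\rho_l(\Omega)}$. The flows $Y_l$ decrease, so $Y=\bigcap_lY_l$ is a free flow. For clopen $L,O\subseteq Z$ let
$$M_l(L,O)=\{\gamma\,:\,L\cap\gamma^{-1}\cdot O\cap Y_l=\varnothing\},$$
and define $M(L,O)$ in the same way using $Y$. By compactness, $M(L,O)$ is the increasing union of the sets $M_l(L,O)$. We have $M_l(O,L)=M_l(L,O)^{-1}$. A clopen set meets $Y_l$ if and only if it meets $\rho_l(\Omega)$. Hence, by Corollary~\ref{cor:mixing}, $M_l(L,O)$ is finite when both sets meet $Y_l$. Also, $L$ and $O$ are linked in $Y_l$, meaning that $M_l(L,O)=\varnothing$, if and only if their preimages under $\rho_l$ are linked.

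At stage $l$ the map $\rho_l$ is known. Put $U_l=O_l$ if $O_l$ meets $Y_l$, and $U_l=Z$ otherwise. Call a pair $(L,j)$ \emph{protected at stage $l$} if $j\leq l$, the set $L\in\{O_0,\dots,O_l\}$ meets $Y_l$, and $L$ is linked in $Y_l$ with $U_i$ for every $i<j$. We will ensure that
\begin{equation}\label{eq:protect}
M_{l+1}(L,U_j)=M_l(L,U_j)\quad\text{whenever $(L,j)$ is protected at stage $l$.}
\end{equation}
This implies by induction that $U_0,\dots,U_l$ all meet $Y_l$. Indeed, if they do, then $(Z,j)$ is protected and $M_l(Z,U_j)=\varnothing$ for every $j\leq l$.

Call a clopen set $K$ \emph{admissible at stage $l$} if there is $i\leq l$ such that $U_i\subseteq K$ and $K$ is linked in $Y_l$ with each of $U_0,\dots,U_i$. If $K_l$ is not admissible at stage $l$, let $\pi_l$ be the identity. Otherwise fix such an $i$. Then $K_l$ is linked with itself in $Y_l$. To each protected $(L,j)$ we attach a pair whose second member is linked with $K_l$ in $Y_l$:
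\begin{enumerate}
\item[$\bullet$] if $j\leq i$, then $U_j$ is linked with $K_l$, and we take $(L,U_j)$;
\item[$\bullet$] if $j>i$, then $L$ is linked with $U_i\subseteq K_l$, and we take $(U_j,L)$.
\end{enumerate}
Apply Lemma~\ref{lem:step} to the preimages under $\rho_l$ of $K_l$ and of these finitely many pairs, obtaining $T$. Choose $n_l\geq l$ such that $A_{n_l}$ has a $T$-separated complement, and let $\pi_l$ be the resulting endomorphism. Conclusion (ii) gives \eqref{eq:protect}, and conclusion (i) gives
\begin{equation}\label{eq:cover}
Y_{l+1}\subseteq A_{n_l}\cdot K_l.
\end{equation}
This completes the construction. By compactness, every $U_j$ meets $Y$.

Suppose a clopen set $L$ meets $Y$ and is linked in $Y$ with $U_i$ for all $i<j$. Then $(L,j)$ is protected at all large stages. By \eqref{eq:protect} the finite sets $M_l(L,U_j)$ are eventually constant, so $M(L,U_j)$ is finite.

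Now let $G\subseteq Y$ be dense and open. Choose $i$ with $\varnothing\neq O_i\cap Y\subseteq G$, and note that $U_i=O_i$. We define clopen sets $U_i=L_0\subseteq L_1\subseteq\dots\subseteq L_{i+1}$ such that $L_j\cap Y\subseteq G$ and $L_j$ is linked in $Y$ with $U_0,\dots,U_{j-1}$. Given $L_j$, the set $M(L_j,U_j)$ is finite by the previous paragraph. For each $\gamma$ in it, use the density of $G$ to choose a clopen set $N_\gamma$ with
$$\varnothing\neq N_\gamma\cap Y\subseteq G\cap\gamma^{-1}\cdot U_j.$$
Let $L_{j+1}$ be the union of $L_j$ and these sets.

The set $K=L_{i+1}$ is admissible at every stage $l\geq i$, and it equals $K_l$ for infinitely many $l$. By \eqref{eq:cover}, the compact set $K\cap Y\subseteq G$ satisfies $A_n\cdot(K\cap Y)=Y$ for infinitely many $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1} and Corollary~\ref{main2}]
By Fact~\ref{fact:std}, the flow of Theorem~\ref{thm:weak} admits a Borel equivariant map into $F(2^\Gamma)$. Lemma~\ref{lem:baire}(a) now gives the theorem. The corollary follows from Lemma~\ref{lem:towers}, since $\bF_2$ has $2$-paradoxical towers \cite[Proposition 3.2]{GGKN}.
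\end{proof}

\section{Orbit Hitting and Paradoxical Towers}

For orbit hitting we must plant an arbitrary pattern, and so collisions have to be removed by moving points. The count $2|A|-1$ below is analogous to the bound $2\chi-1$ of Conley and Miller \cite{CMi} for Baire measurable chromatic numbers.

\begin{lemma}\label{lem:move}
Let $\Delta$ be a finite symmetric set containing $e$. There is a finite $T$ with the following property. For every finite $A$ with a $T$-separated complement, there are $A'\supseteq A$ with $|A'|\leq2|A|-1$ and a local rule $B$ such that every $B(\omega)$ is a $\Delta$-separated complement of $A'$.
\end{lemma}

\begin{proof}
Fix $t\notin\Delta^2$, and put $\Lambda=\Delta\cup\{t,t^{-1}\}$ and $T=\Lambda^4$. Given $A$, fix $a_0\in A$, and let $A^*=A\setminus\{a_0\}$ and $A'=A\cup A^*t^{-1}$. Take $j,D_0,D_1$ from Lemma~\ref{lem:patch} with $\Psi=a_0\Delta a_0^{-1}$. For a given $\omega$, let
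$$E=D_0\cup D_1,\qquad R=a_0^{-1}(\Gamma\setminus A^*E).$$
Since $AE=\Gamma$, we have $R\subseteq E$. We claim that $R$ is $\Delta$-separated. Let $d,d'\in R$ with $d'\in\Delta d$, and let $\varepsilon=s_j(a_0d)$. Both $a_0d$ and $a_0d'$ lie in $\Psi s_j^{-1}(\varepsilon)\subseteq AD_\varepsilon$, and neither lies in $A^*D_\varepsilon$. So $d,d'\in D_\varepsilon$, and $d=d'$.

A \emph{conflict} is a pair of distinct points $d,d'\in E$ with $d'\in\Delta d$. One of its points lies in $D_0\setminus D_1$ and the other in $D_1\setminus D_0$. No point belongs to two conflicts. In each conflict we move one point $d$ to $td$. We move the point in $D_1$ unless it belongs to $R$, in which case we move the other one. By the claim, no point of $R$ is moved. Let $B(\omega)$ be the set obtained from $E$ in this way. The rule $B$ is local. We have $A'B(\omega)=\Gamma$, because $\Gamma=a_0R\cup A^*E$ and $ad=(at^{-1})(td)$.

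Suppose distinct $u,v\in E$ have final positions $u',v'$ with $v'\in\Delta u'$. Then $v\in\Lambda^3u$, so no $D_\varepsilon$ contains both $u$ and $v$. If neither point was moved, they form a conflict in which nothing was moved, which is impossible. So by symmetry we may assume that $u$ was moved. Let $w$ be the other point of its conflict. Then $v$ and $w$ lie in the same $D_\varepsilon$ and $v\in\Lambda^4w$, so $v=w$ and $v$ was not moved. Now $v\in\Delta u\cap\Delta tu$, contradicting $t\notin\Delta^2$. Hence $B(\omega)$ is $\Delta$-separated.
\end{proof}

\begin{thm}\label{thm:strong}
If $(A_n)$ has sparse complements and each $A_n$ is nonempty, then there are $A'_n\supseteq A_n$ with $|A'_n|\leq2|A_n|-1$ and a free $(A'_n)$-minimal flow.
\end{thm}

\begin{proof}
Let $K_0,K_1,\dots$ list the clopen subsets of $Z$, each infinitely often. As before we choose endomorphisms $\pi_l$ and put $\rho_{l+1}=\rho_l\circ\pi_l$, $Y_l=\overline{\rho_l(\Omega)}$ and $Y=\bigcap_lY_l$. If $K_l$ misses $Y_l$, let $\pi_l$ be the identity. Otherwise choose a pattern $p$ with $[p]\subseteq\rho_l^{-1}(K_l)$, and let $T$ be given by Lemma~\ref{lem:move} for $\Delta(\{p\})$. Choose $n_l$, larger than all indices chosen earlier, such that $A_{n_l}$ has a $T$-separated complement. The lemma provides $A'_{n_l}$ and $B$. Apply Lemma~\ref{lem:plant}(b) to the plans $\{p\}\times B(\omega)$ to get $\pi_l$. Then $\pi_l(\Omega)\subseteq A'_{n_l}\cdot[p]$, and so $Y_{l+1}\subseteq A'_{n_l}\cdot K_l$.

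Put $A'_n=A_n$ for the indices never chosen. Every clopen set meeting $Y$ is treated at infinitely many stages, so $Y$ is $(A'_n)$-minimal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
For (1), let $T$ be finite, and let $B$ be a $T$-separated Borel complete section of $F(2^\Gamma)$. By Theorem~\ref{thm:general} there is $x$ with $[x]\subseteq A_n\cdot B$ for infinitely many $n$. The set $\{g:g\cdot x\in B\}$ is a $T$-separated complement of each of these $A_n$.

Part (2) follows from Theorem~\ref{thm:strong}, Fact~\ref{fact:std} and Lemma~\ref{lem:baire}(b).

For (3), let $\bF_2=\langle a,b\rangle$. Put $g_0=a$ and $g_{n+1}=g_nt_ng_n$, where $t_n=b$ for even $n$ and $t_n=a$ for odd $n$. Let $A_n=\{e,g_n\}$. The words $g_n$ are palindromes. They converge to the period-doubling word $\xi$, whose $i$-th letter is $a$ if and only if the $2$-adic valuation of $i\geq1$ is even. This word is not eventually periodic: if $r$ has valuation $v$ and $i$ has valuation $v+1$, then the letters at $i$ and $i+r$ differ. The words $g_n^{-1}$ converge to the word $\eta$ obtained by inverting each letter of $\xi$. As points of the boundary of $\bF_2$, the words $\xi$ and $\eta$ have trivial stabilizers and lie in different orbits.

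Let $D_l$ be the set of reduced words which begin with the first $l$ letters of $\xi$ or of $\eta$. For any finite $T$, continuity of the action on $\bF_2\cup\partial\bF_2$ shows that $D_l$ is $T$-separated for large $l$. Suppose $g_n$ has length at least $2l$ and $x\notin D_l$. Then fewer than $l$ letters of $g_n^{-1}$ cancel in $g_n^{-1}x$, so $g_n^{-1}x\in D_l$. Thus $A_nD_l=\bF_2$, and $(A_n)$ has sparse complements.

Suppose $(A_n)$ were orbit hitting. By Theorem~\ref{thm:general} there would be an $(A_n)$-minimal flow $Y$ containing a point with trivial stabilizer. Choose a nonempty open $U\subseteq Y$ with $U$, $a\cdot U$ and $b\cdot U$ pairwise disjoint, and choose $n$ with $U\cup g_n\cdot U=Y$. Then $g_n$ maps $Y\setminus U$ into $U$. Since $a$ and $b$ map $U$ into $Y\setminus U$, induction shows that $g_m$ maps $Y\setminus U$ into $U$ for all $m\geq n$. For $y\in b\cdot U$ and $m\geq n$, neither $y$ nor $g_m\cdot y$ lies in $a\cdot U$. Hence $g_m\cdot y\notin A_m\cdot(a\cdot U)$ for all $m\geq n$, which contradicts $(A_n)$-minimality.
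\end{proof}

\begin{rem}\label{rem:notnec}
The converse of Theorem~\ref{main1} also fails. Let $\Gamma=\bF_2\times\{e,z\}$ with $z$ of order two, and let $A_n$ be as above. The sequence $(A_n\{e,z\})$ has sparse complements, so it is hitting. If $x$ is a witness for it, then $x$ or $z\cdot x$ is a witness for $(A_n)$, and so $(A_n)$ is hitting. However, a $\{z\}$-separated complement of a two-element set meets every coset of $\{e,z\}$. It therefore cannot be $\{a,az\}$-separated.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{main4}]
Assume $\Gamma$ has $m$-paradoxical towers, and let $k=2m-1$. By Lemma~\ref{lem:towers} and Theorem~\ref{thm:strong}, there is a free flow $Y$ in which every nonempty open set has $k$ translates covering $Y$. In particular $Y$ is minimal. Given nonempty open sets $U_1,\dots,U_k$, we may therefore choose $\gamma_i$ with $U=\bigcap_i\gamma_i\cdot U_i\neq\varnothing$. If $Y=\bigcup_ia_i\cdot U$, then $Y=\bigcup_ia_i\gamma_i\cdot U_i$. This proves (1)$\Rightarrow$(4).

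A $k$-filling flow is $(A_n)$-minimal for any sequence which lists each set of size at most $k$ infinitely often. So (4)$\Rightarrow$(2) follows from Fact~\ref{fact:std} and Lemma~\ref{lem:baire}(b). Theorem~\ref{thm:general} gives (2)$\Rightarrow$(3).

Finally, assume (3), and apply it to a $T$-separated Borel complete section $B$. If $[x]\subseteq A\cdot B$ with $|A|\leq k$, then $\{g:g\cdot x\in B\}$ is a $T$-separated complement of $A$. Lemma~\ref{lem:towers} gives (1).
\end{proof}

\section{Amenable Normal Subgroups}

In this last section we show that an infinite amenable normal subgroup rules out hitting sequences of bounded size. Together with Lemma~\ref{lem:lll} and Theorem~\ref{main1}, this proves Theorem~\ref{main5}.

\begin{thm}
Suppose $\Gamma$ has an infinite amenable normal subgroup $H$, and let $\Gamma\acts X$ be a free Borel action. If $\sup_n|A_n|<\infty$, then there are Borel complete sections $S_n$ such that each $x\in X$ satisfies $A_n\cdot x\cap S_n\neq\varnothing$ for at most one $n$.
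\end{thm}

\begin{proof}
Fix a left-invariant finitely additive probability measure $\mu$ on $H$. For $P\subseteq X$ put
$$d(P)=\sup_{x\in X,\ g\in\Gamma}\mu(\{h\in H\,:\,gh\cdot x\in P\}).$$
The function $d$ is monotone, finitely subadditive and $\Gamma$-invariant. It takes the value $1$ on any set containing an orbit.

Let $F\subseteq H$ be finite and nonempty, and let $P$ be $F^{-1}F$-separated. For fixed $x$ and $g$, the sets $\{h:gh\cdot x\in f\cdot P\}$, $f\in F$, are pairwise disjoint. They are the left translates of $\{h:gh\cdot x\in P\}$ by the elements $g^{-1}fg\in H$. Hence $d(P)\leq1/|F|$. By Fact~\ref{fact:kst}, every Borel complete section therefore contains Borel complete sections with $d$ arbitrarily small.

Let $k\geq1$ bound the sizes of the $A_n$. We choose the $S_n$ recursively so that $d(S_n)\leq2^{-n-2}k^{-2}$. Given $S_i$ for $i<n$, the Borel set
$$P_n=\bigcup_{i<n}A_nA_i^{-1}\cdot S_i$$
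satisfies $d(P_n)\leq1/2$. So $X\setminus P_n$ is a complete section, and we choose $S_n$ inside it. If $A_i\cdot x$ meets $S_i$ and $n>i$, then $A_n\cdot x\subseteq P_n$, and thus $A_n\cdot x$ misses $S_n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 2nd ed., Wiley, 2000.

\bibitem{Be} A. Bernshteyn, \emph{A short proof of Bernoulli disjointness via the local lemma}, Proc. Amer. Math. Soc. 148 (2020); arXiv:1907.08507.

\bibitem{BF} A. Bernshteyn and J. Frisch, \emph{Flows with minimal subdynamics}, arXiv:2509.03139.

\bibitem{CJMST} C. T. Conley, S. Jackson, A. S. Marks, B. Seward and R. D. Tucker-Drob, \emph{Borel asymptotic dimension and hyperfinite equivalence relations}, Duke Math. J. 172 (2023).

\bibitem{CMa} C. T. Conley and A. S. Marks, \emph{Distance from marker sequences in locally finite Borel graphs}, arXiv:1811.07419.

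\bibitem{CMi} C. T. Conley and B. D. Miller, \emph{A bound on measurable chromatic numbers of locally finite Borel graphs}, Math. Res. Lett. 23 (2016).

\bibitem{GJKS} S. Gao, S. Jackson, E. Krohne and B. Seward, \emph{Forcing constructions and countable Borel equivalence relations}, J. Symb. Log. 87 (2022); arXiv:1503.07822.

\bibitem{GGKN} E. Gardella, S. Geffen, J. Kranz and P. Naryshkin, \emph{Classifiability of crossed products by nonamenable groups}, J. Reine Angew. Math. 797 (2023); arXiv:2201.03409.

\bibitem{JR} P. Jolissaint and G. Robertson, \emph{Simple purely infinite $C^*$-algebras and $n$-filling actions}, J. Funct. Anal. 175 (2000).

\bibitem{Ke} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KST} A. S. Kechris, S. Solecki and S. Todorcevic, \emph{Borel chromatic numbers}, Adv. Math. 141 (1999).

\bibitem{STD} B. Seward and R. D. Tucker-Drob, \emph{Borel structurability on the $2$-shift of a countable group}, Ann. Pure Appl. Logic 167 (2016); arXiv:1402.4184.

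\end{thebibliography}

\end{document}
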